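\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\PP{{\mathbb P}}
\def\hess{\operatorname{hess}}

\begin{document}

\title{The Hessian map of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto and Ottaviani showed that the Hessian map of binary forms of degree $d\geq 5$ is birational onto its image. We give a short elementary proof, by a dimension count. It shows moreover that the map is injective outside a closed set of dimension at most $2+\sqrt{2d}$. Independently of this, we shorten the proofs of their results on sums of $r+2$ powers in $\PP^r$ and on cubic surfaces.
\end{abstract}

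\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Denote by $\Sigma(d,r)$ the projective space of forms of degree $d\geq 3$ in $x_0,\ldots,x_r$. For such a form $f$, write $f_{ij}=\partial^2f/\partial x_i\partial x_j$ and $\hess(f)=\det(f_{ij})$. The assignment $[f]\mapsto[\hess(f)]$ is the \emph{Hessian map}
\[
h_{d,r}:\Sigma(d,r)\dashrightarrow\Sigma((r+1)(d-2),r).
\]
Ciliberto and Ottaviani \cite{CO} asked when a general form can be recovered from its image under this map, and they gave the answer for binary forms.

\begin{thm}[{Ciliberto--Ottaviani \cite[Theorem 2.8]{CO}}]\label{thm:main}
If $d\geq 5$, then $h_{d,1}$ is birational onto its image.
\end{thm}

The bound is sharp, since $h_{3,1}$ maps $\PP^3$ to $\PP^2$ and $h_{4,1}$ has degree $2$. The same paper treats sums of $r+2$ powers in $\PP^r$, and in particular cubic surfaces. Later Dimca and Sticlaru \cite{DS} gave a second proof for cubic surfaces and settled plane quartics, and Ciliberto and Ottaviani \cite{CO2} proved birationality for ternary forms of degree $d\geq 4$, $d\neq 5$. See \cite{Be, Br} for related work.

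The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It determines the base scheme of $h_{d,1}$, blows it up and describes the map on the exceptional divisor. It then computes the differential and the fibre at a monomial, with a different monomial for $d=8$, in order to bound the degree by $2$. Finally it excludes degree $2$ by a degeneration.

The purpose of this note is to give, in \S\ref{sec:binary}, a proof which needs none of these steps. The Hessian of a binary form is quadratic in the form. Hence $f$ and $g$ have the same Hessian exactly when $u=f+g$ and $v=f-g$ satisfy a bilinear equation. The lowest term of this equation leaves very few possibilities for the order of vanishing of $uv$ at a given point. This forces the solutions to form a family too small for $u+v$ to be general. The result, Theorem \ref{thm:binary}, is stronger than Theorem \ref{thm:main}.

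Passing from $f,g$ to $f\pm g$ is a standard device for quadratic maps, used for instance in phase retrieval (see \cite{WX}). Cutting with hyperplane sections of a Segre variety is the usual way to prove Hopf's lemma on bilinear maps without zero divisors. The bilinear map itself is, up to a factor, the classical second transvectant, and it occurs in \cite{CO} as the differential of the Hessian map.

The last two sections play no part in the proof of Theorem \ref{thm:main}. They give shorter proofs of the other general results of \cite{CO}, within the strategy of that paper. In \S\ref{sec:sums} we recover a sum of $r+2$ powers from its Hessian (Theorem \ref{thm:sums}) and deduce that $h_{3,3}$ is birational onto its image (Corollary \ref{cor:cubic}). In \S\ref{sec:diff} we show that $h_{d,r}$ has injective differential at such a sum (Theorem \ref{thm:diff}).

The ground field is algebraically closed of characteristic zero. Results of \cite{CO} are numbered as in the arXiv version, and none of them is used in our proofs.

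\section{Birationality of $h_{d,1}$}\label{sec:binary}

For binary forms $u,v$ of degree $d$ put
\[
B(u,v)=u_{00}v_{11}-2u_{01}v_{01}+u_{11}v_{00}.
\]
This is symmetric and bilinear, and $B(f,f)=2\hess(f)$. Therefore
\begin{equation}\label{eq:polar}
B(f+g,f-g)=2\hess(f)-2\hess(g).
\end{equation}
We shall bound the dimension of the closed set
\[
Z=\{([u],[v])\in\PP^d\times\PP^d : B(u,v)=0\}.
\]
Set $n=2+2\lfloor\sqrt{d/2}\rfloor$.

\begin{proposition}\label{prop:dim}
One has $\dim Z\leq n-1$.
\end{proposition}

\begin{proof}
For two monomials, differentiation gives
\[
B(x_0^{d-a}x_1^a,\,x_0^{d-b}x_1^b)=c(a,b)\,x_0^{2d-s-2}x_1^{s-2},
\]
where $s=a+b$ and
\begin{align*}
c(a,b)&=(d-a)(d-a-1)\,b(b-1)-2ab(d-a)(d-b)\\
&\qquad+a(a-1)(d-b)(d-b-1)\\
&=\frac{d-1}{2}\,\Big((2d-1)(a-b)^2-s(2d-s)\Big).
\end{align*}
So $c(a,b)=0$ implies that $a+b$ lies in the set
\[
S=\{s\in\{0,\ldots,2d\} : s(2d-s)=(2d-1)k^2\text{ for some integer }k\geq 0\}.
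\]
Since $s(2d-s)\leq d^2$, any such $k$ satisfies $2k^2\leq 2d^2/(2d-1)<d+1$, hence $2k^2\leq d$. Each $k$ gives at most two values of $s$. Thus $S$ has at most $n$ elements.

Now let $([u],[v])\in Z$, and let $x_1^a$ and $x_1^b$ be the highest powers of $x_1$ dividing $u$ and $v$. Only the lowest terms of $u$ and $v$ contribute to the term of $B(u,v)$ of degree $a+b-2$ in $x_1$. Hence $c(a,b)=0$, and $a+b\in S$. It follows that the coefficient of $x_0^{2d-s}x_1^s$ in the product $uv$ is nonzero for some $s\in S$, namely for $s=a+b$.

Each coefficient of $uv$ is a bilinear form in $(u,v)$, so it defines a hyperplane in the Segre embedding of $\PP^d\times\PP^d$. We have therefore found at most $n$ hyperplanes with no common point on $Z$. As a projective variety of dimension at least $n$ meets the intersection of any $n$ hyperplanes, we get $\dim Z\leq n-1$.
\end{proof}

The next statement contains Theorem \ref{thm:main}.

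\begin{thm}\label{thm:binary}
There is a closed set $Y\subseteq\Sigma(d,1)=\PP^d$ of dimension at most $n$ such that $h_{d,1}$ is defined off $Y$ and every point off $Y$ is the only point of its fibre. In particular, $h_{d,1}$ is birational onto its image if $d\geq 5$.
\end{thm}

\begin{proof}
The pairs $(u,v)$ of nonzero forms with $B(u,v)=0$ form a variety of dimension $\dim Z+2\leq n+1$. The closure of its image under $(u,v)\mapsto u+v$ is the cone over a closed set $Y\subseteq\PP^d$ of dimension at most $n$. Taking $u=v$, we see that $Y$ contains the forms with zero Hessian.

Suppose that $[f]\neq[g]$ have the same image under $h_{d,1}$. Rescale $g$ so that $\hess(f)=\hess(g)$. The forms $u=f+g$ and $v=f-g$ are nonzero, and $B(u,v)=0$ by \eqref{eq:polar}. Hence $[f]=[u+v]\in Y$.

Finally, $n=4<d$ for $d=5,6,7$, and $n\leq 2+\sqrt{2d}\leq 2+d/2<d$ for $d\geq 8$. So for $d\geq 5$ the map $h_{d,1}$ is injective on a dense open set. In characteristic zero this makes it birational onto its image.
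\end{proof}

\begin{remark}
The proof gives $\dim Y\leq|S|$. Every $s\in S$ satisfies $s(s-1)\equiv 0$ modulo $2d-1$. If $2d-1$ is a prime power, it follows that $S=\{0,1,2d-1,2d\}$, and so $\dim Y\leq 4$.
\end{remark}

\begin{remark}
Up to nonzero factors, the numbers $c(2,b)$ are those computed in \cite[Proposition 2.6]{CO}. The case $d=8$ is exceptional there because $c(2,4)=0$. Here such zeros do no harm, since we only have to count them.
\end{remark}

\section{Sums of $r+2$ powers}\label{sec:sums}

From now on $r\geq 2$ and $e=d-2\geq 1$. Let $l_0,\ldots,l_{r+1}$ be linear forms, any $r+1$ of which are independent. We rescale them so that their unique linear relation is $\sum l_i=0$, and we consider forms
\begin{equation}\label{eq:sum}
f=\sum_{i=0}^{r+1}c_il_i^d,\qquad c_0c_1\cdots c_{r+1}\neq 0.
\end{equation}
A general sum of $r+2$ powers is of this type. It defines a smooth hypersurface, because it specializes to the Fermat form.

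For $i\neq j$, let $p_{ij}$ be the vector at which $l_i=1$, $l_j=-1$ and the other $l_k$ vanish. Let $D_{ij}$ be the derivative along $p_{ij}$. Put $w_i=c_il_i^e$ and $W=\prod w_i$. The following formulas are those of \cite[Proposition 6.1 and Lemma 7.2(i)]{CO}, the second one with arbitrary coefficients $c_i$.

\begin{lemma}\label{lem:formulas}
Let $f$ be as in \eqref{eq:sum} and let $g$ be a form of degree $d$. Up to nonzero constant factors,
\[
\hess(f)=W\sum_i\frac1{w_i},\qquad
\frac{\partial}{\partial t}\Big|_{t=0}\hess(f+tg)=W\sum_{i<j}\frac{D_{ij}^2g}{w_iw_j}.
\]
\end{lemma}

\begin{proof}
Take $l_0,\ldots,l_r$ as coordinates and view linear forms as column vectors. By linearity in $g$ we may assume $g=m^d$ with $m$ linear. The matrix of second derivatives of $f+tg$ is then
\[
d(d-1)\,A\operatorname{diag}(w_0,\ldots,w_{r+1},tm^e)A^T,
\]
where $A$ has columns $l_0,\ldots,l_{r+1},m$. The maximal minor of $A$ omitting $l_i$ and $m$ is $\pm1$. The one omitting $l_i$ and $l_j$ is $\pm m(p_{ij})$, as one sees by letting $m$ run through the basis $(l_k)_{k\neq j}$. Since $D_{ij}^2g=d(d-1)m(p_{ij})^2m^e$, both identities follow from the Cauchy--Binet formula.
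\end{proof}

As in \cite[\S 6]{CO}, we read off the $l_i$ from the singularities of the Hessian. It is enough to look at the points of highest multiplicity.

\begin{thm}[{cf.\ \cite[Theorem 6.5]{CO}}]\label{thm:sums}
Let $(d,r)\neq(3,2)$. Two forms of type \eqref{eq:sum} which define smooth hypersurfaces and have proportional Hessians are proportional. Hence the restriction of $h_{d,r}$ to the closure of the locus of sums of $r+2$ powers is birational onto its image.
\end{thm}

\begin{proof}
We reconstruct $[f]$ from the divisor $X$ defined by $\hess(f)$. Let $p\in\PP^r$ and $I=\{i:l_i(p)=0\}$, so that $|I|\leq r$.

If $I$ is empty, then $X$ has multiplicity at most $1$ at $p$. Otherwise the differential $-e\sum(c_il_i(p)^{d-1})^{-1}l_i$ of $\sum 1/w_i$ would vanish, so the numbers $c_il_i(p)^{d-1}$ would all be equal. Then the differential of $f$ would vanish at $p$ as well, contrary to smoothness.

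If $I$ is not empty, then $X$ has multiplicity $(|I|-1)e$ at $p$. Indeed the summands $W/w_i$ of lowest order at $p$ are those with $i\in I$. Their initial forms are nonzero multiples of distinct monomials in the independent forms $l_j$, $j\in I$, so they do not cancel.

By assumption $(r-1)e\geq 2$. The points of multiplicity $(r-1)e$ are therefore those with $|I|=r$, that is, the points $[p_{ij}]$.

A hyperplane $\sum a_il_i=0$ contains $[p_{ij}]$ if and only if $a_i=a_j$. If exactly $k$ of the $a_i$ equal $a_0$, then $1\leq k\leq r+1$, and the hyperplane misses at least $k(r+2-k)\geq r+1$ of these points. It misses exactly $r+1$ if and only if all the $a_i$ but one are equal, that is, if and only if it is one of the hyperplanes $l_i=0$.

So $X$ determines the forms $l_i$, normalized by $\sum l_i=0$, up to order and a common factor. By Lemma \ref{lem:formulas} it then determines $\sum c_i^{-1}l_i^{-e}$ up to a factor. The functions $l_i^{-e}$ have distinct poles and hence are linearly independent. Thus $X$ determines $[c_0,\ldots,c_{r+1}]$, and with it $[f]$.
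\end{proof}

\begin{remark}
The pair $(3,2)$ is not excluded in the statement of \cite[Theorem 6.5]{CO}, but it has to be. A general ternary cubic is a sum of four cubes, and $h_{3,2}$ has degree $3$ by \cite[Theorem 5.7]{CO}.
\end{remark}

\begin{corollary}[{\cite[Theorem 6.6]{CO}}]\label{cor:cubic}
The map $h_{3,3}$ is birational onto its image.
\end{corollary}

\begin{proof}
We only need the classical fact that a general cubic in four variables is a sum of five cubes, and we recall Terracini's argument for it. The image of the differential of $(m_0,\ldots,m_4)\mapsto\sum m_i^3$ is spanned by the products of the $m_i^2$ with linear forms. Its annihilator consists of the cubics on the dual space which are singular at the five points $[m_i]$. Take for these the coordinate points and $[1,1,1,1]$. A cubic singular at the first four has the form $\sum_{i=0}^3a_i\prod_{j\neq i}y_j$. It is singular at the fifth only if $\sum_{i\neq j}a_i=0$ for all $j$, which forces all $a_i=0$. So the map is dominant.
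\end{proof}

\section{The differential of the Hessian map}\label{sec:diff}

We keep the notation of \S\ref{sec:sums}. Following \cite[\S 7]{CO}, we regard an element of the kernel of the differential as a syzygy among the products $W/(w_iw_j)$.

\begin{thm}[{cf.\ \cite[Theorem 7.1 and Corollary 7.3]{CO}}]\label{thm:diff}
For $r\geq 2$ and $d\geq 3$, the map $h_{d,r}$ has injective differential at every form of type \eqref{eq:sum}. In particular it is generically finite onto its image.
\end{thm}

\begin{proof}
The differential of $\hess$ at $f$ sends $f$ to $(r+1)\hess(f)\neq 0$. By Lemma \ref{lem:formulas} it therefore suffices to show that a form $g$ of degree $d$ vanishes if
\begin{equation}\label{eq:kernel}
\sum_{i<j}\frac{W}{w_iw_j}\,D_{ij}^2g=0.
\end{equation}
Fix $i<j$. All summands of \eqref{eq:kernel} with other indices lie in the ideal $(l_i^e,l_j^e)$. This ideal is primary, and its radical $(l_i,l_j)$ contains no other $l_k$, because $r\geq 2$. Hence it contains $D_{ij}^2g$. Comparing degrees, we get constants with
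\begin{equation}\label{eq:alpha}
D_{ij}^2g=\alpha_{ij}l_i^e+\alpha_{ji}l_j^e.
\end{equation}
In particular $D_{km}D_{ij}^2g=0$ whenever $i,j,k,m$ are distinct.

Given distinct $i,j,k$, choose a fourth index $m$. Substituting $D_{ab}=D_{am}-D_{bm}$ for $a,b\in\{i,j,k\}$, one checks that
\begin{align*}
D_{im}(D_{ij}^2-D_{ik}^2)&=D_{ij}D_{km}(D_{ij}-D_{km})\\
&\qquad-D_{ik}D_{jm}(D_{ik}-D_{jm})-D_{im}^2D_{jk}.
\end{align*}
Every term on the right annihilates $g$, while by \eqref{eq:alpha} the left side sends $g$ to $e(\alpha_{ij}-\alpha_{ik})l_i^{e-1}$. So $\alpha_{ij}=\alpha_i$ does not depend on $j$, and \eqref{eq:kernel} becomes
\[
\sum_j\frac1{w_j}\sum_{i\neq j}\frac{\alpha_i}{c_i}=0.
\]
The functions $1/w_j$ are linearly independent. Hence $\sum_{i\neq j}\alpha_i/c_i=0$ for all $j$, which forces all $\alpha_i=0$. Thus every $D_{ij}^2g$ vanishes. In the coordinates $l_0,\ldots,l_r$ these operators are $\partial_i^2$ and $(\partial_i-\partial_j)^2$. So all second derivatives of $g$ vanish, and $g=0$.
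\end{proof}

\end{document}
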